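\documentclass{amsart}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{definition}[lem]{Definition}
\newtheorem{assumption}[lem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\sss}{\mathcal{S}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
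\newcommand{\LL}{\mathsf{L}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\M}{M}

\title{The MacMahon formula for three-dimensional orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the degree zero Donaldson--Thomas invariants, in every rank, of projective $3$-orbifolds whose points are Gorenstein or terminal. No Calabi--Yau or toric hypothesis is made. In the Gorenstein case the generating series is the series of weighted Euler characteristics times an explicit correction. In the terminal case the MacMahon formula of Maulik--Nekrasov--Okounkov--Pandharipande holds unchanged, and this characterizes terminal points among isolated orbifold points. We first reduce the invariants of an arbitrary projective $3$-orbifold to the equivariant invariants of the stacks $[\CC^3/G]$. We then evaluate the latter for all finite $G\subset SL_3$ using Chern--Schwartz--MacPherson classes.
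\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Y$ be a connected projective $3$-orbifold with coarse space $Y$, and let $F$ be a locally free sheaf of rank $r\geq 1$ on it. The zero-dimensional quotients of $F$ form projective schemes $\Quot^\alpha(\Y,F)$, indexed by the classes $\alpha$ of zero-dimensional sheaves up to deformation. These schemes carry virtual classes, and we study the series
$$\Z(\Y,F)\coloneqq\sum_\alpha \bq^\alpha\deg[\Quot^\alpha(\Y,F)]^{\vir}.$$
For $F=\oo_\Y$ it is the degree zero Donaldson--Thomas series of $\Y$. Let $q$ be the monomial of a point with trivial stabilizer, and put
$$\M(x,q)\coloneqq\prod_{k\geq1}(1-xq^k)^{-k},\qquad \M(q)\coloneqq\M(1,q),\qquad \mm\coloneqq\M((-1)^rq)^r.$$
If $\Y$ is a variety, then
\begin{equation}\label{mnop}
\Z(\Y,F)=\mm^{\int_\Y c_3(T_\Y\otimes\omega_\Y)}.
\end{equation}
For $r=1$ this was conjectured in \cite{MNOP} and proved in \cite{Li,LP}, and in \cite{BF08} in the Calabi--Yau case. For arbitrary $r$ it is due to Mizyuk \cite{Miz}.

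The problem addressed here is to find the orbifold form of (\ref{mnop}). To our knowledge, it has been solved only for Calabi--Yau orbifolds and for toric orbifolds with special stabilizers.

Let $\nu$ be the Behrend function of the Quot scheme. For a point $y$ with stabilizer $G_y$, let $\Quot^\alpha_y$ be the locus of quotients supported at $y$. Put
$$\Z^\chi(\Y,F)\coloneqq\sum_\alpha\bq^\alpha\chi(\Quot^\alpha(\Y,F),\nu),\qquad z_y\coloneqq\sum_\alpha\bq^\alpha\chi(\Quot^\alpha_y,\nu).$$
Then $\log\Z^\chi(\Y,F)=\int_Y\log z_y\,d\chi$, so this series is determined by local data.

Suppose that $\Y$ is Gorenstein, that is, every $G_y$ acts on $T_y\Y$ with determinant one. For an irreducible curve $C$ in the singular locus of $Y$ and a general point $y\in C$, put
$$G_C\coloneqq G_y\subset SL_2,\qquad \sfa_C\coloneqq z_y\,\mm^{-1/|G_C|}.$$
Our first main result measures the failure of Behrend's formula $\Z=\Z^\chi$ outside the Calabi--Yau case.

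\begin{theor}(Corollary \ref{corgor})\label{theor1}
For every Gorenstein projective $3$-orbifold $\Y$ and every locally free sheaf $F$,
$$\Z(\Y,F)=\Z^\chi(\Y,F)\cdot\mm^{-\int_\Y c_1(T_\Y)c_2(T_\Y)}\cdot\prod_C\sfa_C^{\,K_Y\cdot C}.$$
\end{theor}

For $F=\oo_\Y$ the computations of \cite{You,GJ,Moz} give
$$\sfa_C=\M(-q)^{\operatorname{rk}\Delta+1-1/|G_C|}\prod_{\beta\in\Delta}\M(\bq^\beta,-q).$$
Here $\Delta$ is the ADE root system of $G_C$, and its simple roots are identified with the nontrivial irreducible representations of $G_C$.

At a point which is not Gorenstein, the obstruction theory is no longer locally symmetric and the virtual dimension depends on $\alpha$. Our second main result shows that terminal points nevertheless produce no correction at all.

\begin{theor}(Corollary \ref{corterm})\label{theor2}
Let $\Y$ be a projective $3$-orbifold with finitely many orbifold points. If $Y$ has terminal singularities, then (\ref{mnop}) holds for every locally free sheaf $F$. Conversely, if (\ref{mnop}) holds for $F=\oo_\Y$, then $Y$ has terminal singularities.
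\end{theor}

Both formulas are cases of Theorem \ref{general}, which allows the two kinds of points on the same orbifold. Its proof has a global part and a local part.

The global part, Theorem \ref{universal}, applies to every projective $3$-orbifold. It writes $\log\Z(\Y,F)$ as a sum of characteristic numbers of fixed loci, with integrands determined by the equivariant series of the linear models $[\CC^3/G]$. To prove it we push the virtual structure sheaf to a symmetric product and filter it, stratum by stratum, by tensor bundles.

In the local part we compute the equivariant series of $[\CC^3/G]$ for every finite $G\subset SL_3$ and every framing (Theorem \ref{vertex}). The point is that the equivariant virtual class is a homogenized Chern--Schwartz--MacPherson class of $\nu$, so its push-forward can be computed with constructible functions. Terminal points are handled by a divisibility argument.

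For stabilizers outside Assumption \ref{admissible} we obtain only the reduction to linear models. We also make no claim about product formulas for $z_y$ at a general Gorenstein point.

\subsection{Related work}
Donaldson--Thomas invariants of orbifolds were defined in \cite{You,GT,BCY} in the Calabi--Yau case and by Zhou \cite{Zh1} in general. The equivariant series of $\CC^3$ was computed in \cite{MNOP} in rank one and in \cite{FMR} in higher rank. The closest earlier result is Zhou's formula \cite{Zh2} for $[\CC^2/\mu_m]\times\CC$ in rank one, which Thimm \cite{Thi} refined to K-theory. The cohomological formulas just listed are special cases of Theorem \ref{vertex}.

The virtual class in Section \ref{s3} is constructed by the method of \cite{Miz}. Deducing universal formulas from locality has precedents in \cite{Li,Ren,Oko}, and the natural sheaves of Section \ref{s4} are an analogue of the natural bundles of differential geometry \cite{PT}. Non-equivariant Chern--Schwartz--MacPherson classes of Hilbert schemes were computed on symmetric products in \cite{CMOSY}. For the trivial group, the divisibility in Lemma \ref{divisible} appears in \cite{MNOP,Oko}.

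\subsection{Plan of the paper}
Section \ref{s2} collects facts on zero-dimensional sheaves and characteristic classes, and Section \ref{s3} treats the virtual class. Section \ref{s4} contains the reduction to linear models, which are computed in Section \ref{s5}. The main results are proved in Section \ref{s6}.

\subsection{Conventions and notations}
The ground field is $\CC$, and cohomology has complex coefficients. An orbifold is a smooth separated Deligne--Mumford stack of pure dimension $3$, with generically trivial stabilizers and quasi-projective coarse space. It is projective if its coarse space is. Coarse spaces of $\X,\Y,\U$ are written $X,Y,U$. The degree of a cycle of nonzero dimension is zero. Equivariant integrals over spaces with proper fixed locus are defined by localization.

\section{Background material}\label{s2}

\subsection{Zero-dimensional sheaves}
Let $\X$ be an orbifold. Let $\N(\X)$ be the Grothendieck group of zero-dimensional sheaves on $\X$, modulo the identification of all fibres of any flat family with support proper over a connected base. Put
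$$|Q|\coloneqq\sum_x\frac{\dim Q_x}{|G_x|},$$
where $Q_x$ is the stalk on an \'etale chart. For a faithful representation $V$ of a finite group $G$, scaling identifies $\N([V/G])$ with the representation group $R(G)$.

Call a vector bundle on $\X$ \emph{regular} if each fibre is a multiple of the regular representation of the stabilizer. By \cite{KV}, $\X$ has a finite flat cover by a scheme. The push-forward of its structure sheaf is regular, so there is a regular bundle $\mathcal R$ of some constant rank $e$.

The push-forward of $Q\otimes\mathcal R$ to $X$ has length $e|Q|$, and it is flat in flat families. Hence $|\cdot|$ descends to $\N(\X)$, and taking support cycles gives a proper morphism
$$h\colon\Quot^\alpha(\X,F)\to\Sym^nX,\qquad n=e|\alpha|.$$
The source is a quasi-projective scheme by \cite{OS}. Two regular bundles of rank $e$ are isomorphic near any finite set, so $h$ depends only on $e$.

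A morphism of Deligne--Mumford stacks will be called \emph{strongly \'etale} if it is \'etale and bijective on stabilizers. Its source is always taken separated with quasi-projective coarse space.

\begin{lem}\label{etale}
Let $B$ be a smooth variety and $u\colon\U\to\X\times B$ a strongly \'etale morphism. Let $U^{(n)}\subset\Sym^n(U/B)$ be the open set of cycles on whose support $u$ is injective. Then $U^{(n)}\to\Sym^nX\times B$ is \'etale. The part of $\Quot(\U/B,u^*F)$ lying over $U^{(n)}$ is isomorphic to $\Quot(\X,F)\times_{\Sym^nX}U^{(n)}$.
\end{lem}
\begin{proof}
For a cycle in $U^{(n)}$, the map $u$ identifies the formal neighbourhood of its support with that of the image, both on the stacks and on the coarse spaces. These neighbourhoods determine the complete local rings of the symmetric products and of the Quot schemes, as well as the closed points of the fibres of $h$. So the first map is \'etale, and the comparison map given by $u_*$ is \'etale and bijective on closed points.
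\end{proof}

\subsection{Chern--Schwartz--MacPherson classes}\label{csm}
Let a torus $T$ act on a quasi-projective variety $S$. Ohmoto \cite{Ohm} attaches to each invariant constructible function $\varphi$ classes $c_j^T(\varphi)\in H^T_{2j}(S)$ in equivariant Borel--Moore homology. They are additive in $\varphi$ and commute with proper push-forward. For $S$ smooth and $\varphi=1$, their sum is $c^T(T_S)\cap[S]$. By equivariant resolution of singularities, it follows that they vanish unless $0\leq j\leq\dim S$, and that their sum is multiplicative under exterior products.

Fix a weight $\kappa$ of $T$. If $S^T$ is proper, put
$$I(\varphi)\coloneqq\int_S\sum_j(-\kappa)^jc_j^T(\varphi).$$
Thus $I$ is additive, invariant under proper push-forward and multiplicative. For a representation with nonzero weights $w_i$ we have
\begin{equation}\label{linear}
I(1)=\prod_i\frac{w_i-\kappa}{w_i}.
\end{equation}

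\begin{prop}\label{behrend}
Let $S$ be smooth with $S^T$ proper. Let $f$ be a function such that $df$ is an invariant section of $\Omega_S\otimes\CC_\kappa$, and let $M$ be its zero scheme. Then the localized Euler class of $df$ has integral $I(\nu_M)$.
\end{prop}
\begin{proof}
The localized Euler class is the intersection of the normal cone $C_{M/S}\subset\Omega_S$ with the zero section. By \cite[Section 4]{Beh}, $[C_{M/S}]$ is the characteristic cycle of $\nu_M$. Let an auxiliary $\CC^*$ scale the fibres of $\Omega_S$ with weight $-\hbar$. By \cite[Theorem 4.3]{AMSS}, the characteristic cycle of $\varphi$ then meets the zero section in $\sum_j\hbar^jc^T_j(\varphi)$. Now restrict to $\hbar=-\kappa$.
\end{proof}

\section{The virtual class}\label{s3}

This section carries the construction of \cite[Sections 3--5]{Miz} over to orbifolds, in the form needed later. If a torus acts on $(\X,F)$, all choices are made equivariantly.

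Let $M=\Quot^\alpha(\X,F)$, with universal sequence $0\to\sss\to F\to\qq\to0$ and projection $\pi\colon\X\times M\to M$. Write $\HH=R\pi_*R\mathcal{H}om$. When one argument is $\qq$, this complex is perfect and commutes with base change. Its fibres are computed by taking stabilizer invariants of local Ext groups on a smooth $3$-fold. Hence they have no cohomology above degree $3$. Moreover, $\HH(F,\qq)$ is a vector bundle in degree $0$ and $\HH(\qq,F)$ is a vector bundle in degree $3$. Put
$$Ob\coloneqq h^3\HH(\qq,\sss),\qquad T^{\vir}\coloneqq\HH(F,\qq)+\HH(\qq,F)-\HH(\qq,\qq)\in K^0(M),$$
and let $\vd$ be the rank of $T^{\vir}$.

The reduced Atiyah class gives an obstruction theory $\HH(\sss,\qq)^\vee\to\mathbb L_M$, see \cite{Kuh}. The universal sequence gives maps
\begin{equation}\label{connecting}
\HH(\sss,\qq)\to\HH(\qq,\qq)[1]\to\HH(\qq,\sss)[2].
\end{equation}

\begin{lem}\label{local}
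After pullback to any affine scheme, the composition (\ref{connecting}) factors through a perfect complex $E$ of amplitude $[0,1]$ and class $T^{\vir}$, with $h^1(E)\simeq Ob$. On fibres, the map $\HH(\sss,\qq)\to E$ is bijective on $H^0$ and injective on $H^1$.
\end{lem}
\begin{proof}
The composition $\HH(\qq,F)[1]\to\HH(\qq,\qq)[1]\to\HH(F,\qq)[1]$ is a class in $H^3$ of a vector bundle, so it vanishes on an affine scheme. Its first arrow therefore lifts to $\HH(\sss,\qq)$. Let $E$ be the cone of the lift. The octahedral axiom gives the factorization and two triangles
$$\HH(\qq,F)[1]\to\HH(\sss,\qq)\to E,\qquad E\to\HH(\qq,\sss)[2]\to\HH(F,\qq)[1].$$
The first term of the first triangle lies in degree $2$. This gives the claims on $H^{\leq0}$ and the injectivity on $H^1$. The last term of the second triangle lies in degree $-1$. This gives $h^1(E)\simeq Ob$ and the vanishing in degrees at least $2$.
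\end{proof}

So every affine open subset of $M$ has a perfect obstruction theory. The induced maps from the intrinsic normal cone $\mathfrak C_M$ to $Ob$ all come from (\ref{connecting}), and hence agree on overlaps.

Choose a surjection $\mathcal E\to Ob$ from a vector bundle, and let $\mathsf C\subset\mathcal E$ be the preimage of the image of $\mathfrak C_M$. On an affine open subset we may write $E=[E_0\to\mathcal E]$, and $\mathsf C$ is then the obstruction cone of \cite{BF97}. It is therefore a closed subcone of pure dimension $\vd+\operatorname{rk}\mathcal E$. Define
$$[M]^{\vir}\coloneqq0^!_{\mathcal E}[\mathsf C],\qquad\mathcal T_i\coloneqq\mathcal{T}or_i^{\oo_{\mathcal E}}(\oo_{\mathsf C},\oo_M).$$
By Kiem--Savvas \cite{KS}, the class and, up to canonical isomorphism, the sheaves $\mathcal T_i$ depend only on the image of $\mathfrak C_M$ in $Ob$. The sheaves commute with \'etale pullback.

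\begin{prop}\label{siebert}
Let $c_F(M)$ be Fulton's canonical class. Then
$$[M]^{\vir}=[c(T^{\vir})^{-1}\cap c_F(M)]_{\vd}.$$
\end{prop}
\begin{proof}
We follow \cite[Sections 5.1--5.3]{Miz}. The equivariant Jouanolou trick provides an affine bundle $a\colon A\to M$ with $A$ affine. Let $E$ be given by Lemma \ref{local} on $A$. As $A$ is affine, $\mathbb L_A\simeq a^*\mathbb L_M\oplus\Omega_a$. So $E^\vee\oplus\Omega_a$ is a perfect obstruction theory on $A$, with obstruction cone $a^*\mathsf C$ and virtual class $a^*[M]^{\vir}$. Apply Siebert's formula \cite{Sie} on $A$. Since $c_F(A)=c(T_a)\cap a^*c_F(M)$ and $a^*$ is injective, the claim follows.
\end{proof}

In particular, $[M]^{\vir}$ agrees with the virtual class of any perfect obstruction theory with virtual tangent class $T^{\vir}$. For $F=\oo$ this includes the Donaldson--Thomas class of \cite{Zh1}. The virtual class is also multiplicative under disjoint unions of orbifolds.

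\begin{lem}\label{rr}
Let $\CC^*$ act on $(\X,F)$. Suppose that either $\X$ is projective and the action is trivial, or $\X$ is a disjoint union of stacks $[V/G]$ on which the action is linear with positive weights. Expand the character $\sum_i(-1)^i\chi(M,\mathcal T_i)$ at $t=\exp(\epsilon)$ as a Laurent series in the equivariant parameter $\epsilon$. Then its term of degree $-\vd$ is $\int_{[M]^{\vir}}1$.
\end{lem}
\begin{proof}
The equivariant Riemann--Roch transformation \cite{EG} sends $\oo_{\mathsf C}$ to $[\mathsf C]$ plus classes of lower dimension. It commutes with $0^!_{\mathcal E}$ up to the factor $\operatorname{td}(\mathcal E)^{-1}$. So it sends $\sum(-1)^i\mathcal T_i$ to $[M]^{\vir}$ plus classes of lower dimension. Now integrate, noting that the integral of a class of dimension $d$ is a multiple of $\epsilon^{-d}$.
\end{proof}

\section{Reduction to linear models}\label{s4}

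In this section $\Y$ is an arbitrary connected projective orbifold and $F$ has rank $r$. Put $V=\CC^3$, $W=\CC^r$ and $\mathbf G=GL(V)\times GL(W)$.

\subsection{Types and fixed loci}
A \emph{labelled orbifold} is an orbifold $\X$ with a bundle $F$ of rank $r$ and a homomorphism $\ell\colon\N(\X)\to\N(\Y)$ preserving $|\cdot|$. We label $\Y$ by the identity. Whenever the equivariant integrals are defined, put
$$\Z(\X)\coloneqq\sum_\alpha\bq^{\ell(\alpha)}\int_{[\Quot^\alpha(\X,F)]^{\vir}}1.$$

A \emph{type} is a $\mathbf G$-conjugacy class of pairs $\tau=(G,\ell)$. Here $G\subset\mathbf G$ is a finite subgroup acting faithfully on $V$, and $\ell$ is a labelling of $([V/G],W\otimes\oo)$. We fix a representative of each type and call the resulting labelled orbifold the \emph{model} $\V_\tau$. Let $L_\tau\subset\mathbf G$ be the group of elements which normalize $G$ and preserve $\ell$. Its identity component is the centralizer of $G$. Let $T_\tau$ be a maximal torus of $L_\tau$.

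Let $x$ be a point of a labelled orbifold $\X$ and $H\subset G_x$ a subgroup. The pair $(x,H)$ has a type, given by the representations $T_x\X$ and $F_x$ and the labelling $\ell\circ\operatorname{Ind}_H^{G_x}$. It is locally constant in families of pairs. So the set $\Sigma$ of types of pairs on $\Y$ is finite. For $\tau\in\Sigma$, all pairs on $\V_\tau$ again have types in $\Sigma$. Let $\mathcal C$ be the collection consisting of $\Y$ and of all finite disjoint unions of models with types in $\Sigma$. All members of $\mathcal C$ carry regular bundles of one common rank $e$, which we fix.

Write $\X=[\Fr/\mathbf G]$, where $\Fr$ is the space of frames of $T_\X$ and $F$. For $\tau=(G,\ell)$, let $\Fr_\tau\subset\Fr^G$ be the open and closed subset on which the induced labelling is $\ell$. Then
$$\X^\tau\coloneqq[\Fr_\tau/L_\tau]$$
is the stack of pairs $(x,H)$ of type $\tau$. It is finite over $\X$ and smooth of dimension $d_\tau\coloneqq\dim V^G$. Each class $P\in H^*(BL_\tau)$ defines a \emph{characteristic number} $\int_{\X^\tau}P$.

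\begin{lem}\label{independent}
Let $P_\tau\in H^*(BL_\tau)$ for $\tau\in\Sigma$. Suppose that the $T_\sigma$-equivariant integral $\sum_\tau\int_{\V_\sigma^\tau}P_\tau$ vanishes for every $\sigma\in\Sigma$. Then every $P_\tau$ is zero. The same holds for any subset of $\Sigma$ closed under passing to subgroups.
\end{lem}
\begin{proof}
For $\sigma=(G,\ell)$ we have $\bigsqcup_\tau\V_\sigma^\tau=[\bigsqcup_{H\subset G}V^H/G]$. By induction on $|G|$, only $H=G$ contributes. Its contribution is the restriction of $P_\sigma$ to $BT_\sigma$, divided by $|G|$ and by the Euler class of $V^G$. Restriction to a maximal torus is injective.
\end{proof}

The goal of this section is the following result.

\begin{theor}\label{universal}
There are unique power series $P_\tau$ in $\bq$, for $\tau\in\Sigma$, with coefficients in $H^*(BL_\tau)$, such that $T_\sigma$-equivariantly
$$\log\Z(\V_\sigma)=\sum_\tau\int_{\V_\sigma^\tau}P_\tau\qquad\text{for all }\sigma\in\Sigma.$$
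They satisfy $\log\Z(\Y,F)=\sum_\tau\int_{\Y^\tau}P_\tau$.
\end{theor}

\subsection{Natural sheaves}
Fix $n\geq1$. Let $\X,\X'\in\mathcal C$ and let $B$ be a smooth variety. A \emph{correspondence} over $B$ is a pair of strongly \'etale $B$-morphisms
$$\X\times B\leftarrow\U\to\X'\times B$$
which induce the same labelling on each fibre, together with an isomorphism between the two pullbacks of $F$. From now on $U^{(n)}\subset\Sym^n(U/B)$ denotes the set of cycles on whose support both maps are injective. It is smooth over $\Sym^nX$ and over $\Sym^nX'$.

\begin{definition}
A natural sheaf $\G$ consists of a coherent sheaf $\G_\X$ on $\Sym^nX$ for each $\X\in\mathcal C$, and of an isomorphism between the pullbacks of $\G_\X$ and $\G_{\X'}$ to $U^{(n)}$ for each correspondence. These isomorphisms must respect identities, composition, base change in $B$ and morphisms of correspondences, wherever both sides are defined.
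\end{definition}

Natural sheaves form an abelian category. The action of an algebraic group on a labelled orbifold $\X$ is a correspondence over that group, so it makes $\G_\X$ equivariant.

\begin{lem}\label{natural}
Fix $\alpha\in\N(\Y)$ with $e|\alpha|=n$, and fix $v\in\mathbb Z$. Let $M\subset\Quot(\X,F)$ be the union of the components with label $\alpha$ and virtual dimension $v$. Then the sheaves $R^jh_*(\mathcal T_i|_M)$ are natural.
\end{lem}
\begin{proof}
Given a correspondence, let $M_U$ be the corresponding part of the relative Quot scheme of $\U/B$ over $U^{(n)}$. By Lemma \ref{etale} it is the base change of both $M$ and $M'$. It is \'etale over $M\times B$, so $\mathfrak C_{M_U/B}$ is the pullback of $\mathfrak C_M$.

The map $\U\to\X\times B$ identifies the two universal sequences on the formal neighbourhoods of the supports of the quotients. It therefore identifies the reduced Atiyah classes, the maps (\ref{connecting}) and the sheaves $Ob$. Thus the pullback of $\mathcal T_i$ to $M_U$ is the sheaf attached to the image of $\mathfrak C_{M_U/B}$ in the obstruction sheaf of $M_U$.

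This description involves only $\U/B$, and it holds equally for $\X'$. We obtain isomorphisms with the required compatibilities. They pass to $R^jh_*$ by flat base change.
\end{proof}

A \emph{shape} is a finite multiset $\lambda$ of pairs $(m_i,\tau_i)$, with $m_i>0$, $\sum m_i=n$ and $\tau_i=(G_i,\ell_i)\in\Sigma$. Let $S_\lambda\subset\Sym^nX$ be the set of cycles $\sum m_ix_i$ where the $x_i$ are distinct and $(x_i,G_{x_i})$ has type $\tau_i$. Let $L$ be the semidirect product of $\prod L_{\tau_i}$ with the group permuting equal pairs. There is a proper quasi-finite map
$$\mu\colon\X^\lambda\coloneqq\Big[\prod_i\Fr_{\tau_i}\Big/L\Big]\to\Sym^nX,\qquad(x_i,H_i)_i\mapsto\sum m_ix_i.$$
A representation $D$ of $L$ defines a vector bundle $\D$ on $\X^\lambda$, and $\mu_*\D$ is a natural sheaf.

Totally order the finitely many shapes so that shapes with fewer parts come first and, among those with equally many parts, shapes with larger $\sum|G_i|$ come first. The image of $\mu$ contains $S_\lambda$ and lies in $S_{\leq\lambda}\coloneqq\bigcup_{\lambda'\leq\lambda}S_{\lambda'}$. Hence $S_{\leq\lambda}$ is closed and $S_\lambda$ is open in it. We give both the reduced structure.

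Put $\V_\lambda=\bigsqcup_i\V_{\tau_i}$, and let $o$ be the cycle with multiplicity $m_i$ at the origin of $\V_{\tau_i}$. The component of the symmetric product containing $o$ is $\prod\Sym^{m_i}(V/G_i)$. In it, $S_\lambda$ is the diagonally embedded $\prod V^{G_i}$, and its preimage under $\mu$ is $\prod V^{G_i}\times BG_i$.

By Lemma \ref{charts}, for any $\X\in\mathcal C$ and $c\in S_\lambda$ there is a correspondence from $\X$ to $\V_\lambda$ over a point, together with a point of $U^{(n)}$ lying over $c$ and $o$. We call this a \emph{chart} at $c$. Consequently, local bounds which hold on the finitely many $\V_\lambda$ hold uniformly on $\mathcal C$.

\begin{prop}\label{devissage}
The Grothendieck group of natural sheaves is generated by the sheaves $\mu_*\D$.
\end{prop}
\begin{proof}
Let $\G$ be supported on $S_{\leq\lambda}$. By induction on $\lambda$, it suffices to write $\G$ as a sum of sheaves $\mu_*\D$ modulo sheaves supported on smaller shapes. The ideal of $S_{\leq\lambda}$ is natural, and a fixed power of it annihilates every $\G_\X$. Filtering by its powers, we may assume that $\G$ is a module over $\oo_{S_{\leq\lambda}}$.

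\emph{Step 1: the fibre at $o$.} Let $D$ be the fibre of $\G_{\V_\lambda}$ at $o$. It is a representation of $L$. The subgroup $\prod G_i$ acts trivially, since its elements give correspondences isomorphic to the identity. Let $D=\bigoplus D_j$ be the weight decomposition for the central $\CC^*\subset L$ which scales all copies of $V$.

Let $g$ be a chart of $\V_\lambda$ at $o$. It induces an automorphism $\theta(g)$ of $D$. Its linear part $dg\in L$ is defined up to $\prod G_i$. Shrink the stack $\U$ of $g$ so that the marked points are the only preimages of the origins, and deform $\U$ to the normal cone of these points. This construction commutes with \'etale base change, and for the origin of $[V/G_i]$ it yields $[V/G_i]\times\mathbb A^1$. We thus obtain a correspondence over $\mathbb A^1$ with fibre $t^{-1}gt$ at $t\neq0$ and fibre $dg$ at $0$. Therefore
$$\lim_{t\to0}\theta(t)^{-1}\theta(g)\theta(t)=\theta(dg).$$
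Conjugation multiplies the block $D_j\to D_k$ of $\theta(g)$ by $t^{j-k}$. So $\theta(g)$ preserves each $D_{\leq j}$ and acts on the graded pieces as $dg$.

\emph{Step 2: the restriction to $S_\lambda$.} Translations act transitively on $\prod V^{G_i}$. Using charts, we see that $\G_\X|_{S_\lambda}$ is locally free for every $\X$.

A chart at $c\in S_\lambda$ identifies the fibre $\G_\X|_c$ with $D$. Its linear part gives frames at the points of $c$, and hence identifies $(\mu_*\D_j)|_c$ with $D_j$. Two charts differ by some $g$ as in Step 1. So the filtration of $\G_\X|_c$ by the $D_{\leq j}$ and the isomorphisms
$$\operatorname{gr}_j(\G_\X|_c)\simeq(\mu_*\D_j)|_c$$
are independent of the chart. They vary algebraically with $c$, since composing one chart with translations gives a family of charts on an \'etale neighbourhood in $S_\lambda$. They respect correspondences, because this can be checked on closed points of the reduced strata.

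\emph{Step 3: extension.} Let $\iota\colon S_\lambda\to S_{\leq\lambda}$ be the inclusion. Push the filtration forward by $\iota$ and take preimages under $\G\to\iota_*\iota^*\G$. This filters $\G$ by natural subsheaves. The bottom piece vanishes on $S_\lambda$, and the other graded pieces $\G_j$ satisfy $\iota^*\G_j\simeq\iota^*\mu_*\D_j$. The kernel of the difference map
$$\G_j\oplus\mu_*\D_j\to\iota_*\iota^*\G_j$$
is a natural sheaf, and both of its projections are isomorphisms over $S_\lambda$. Hence $[\G_j]-[\mu_*\D_j]$ is a combination of natural sheaves supported on smaller shapes.
\end{proof}

\subsection{The exponential formula}
Give $\Y$ the trivial $\CC^*$-action. On a union of models, let $\CC^*$ act on each component $\V_\sigma$ through any cocharacter of $T_\sigma$ with positive weights on $V$. For homogeneous $P$, the integral $\int_{\X^\tau}P$ is then a multiple of $\epsilon^{\deg P-d_\tau}$. We regard it as a number by setting $\epsilon=1$.

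\begin{prop}\label{polynomial}
Each coefficient of $\Z(\X)$ is a polynomial in finitely many characteristic numbers of $\X$. This polynomial is independent of $\X\in\mathcal C$ and of the action.
\end{prop}
\begin{proof}
For a fixed label, only finitely many $v,i,j$ occur in Lemma \ref{natural}, uniformly in $\X$. By Lemma \ref{rr} and Proposition \ref{devissage}, it suffices to prove the claim for each Laurent coefficient of $\chi(\X^\lambda,\D)$.

The Kawasaki--Riemann--Roch formula \cite{Kaw,Toe} expresses this Euler characteristic as an integral over the inertia stack
$$\bigsqcup_{(l)}\Big[\Big(\prod_i\Fr_{\tau_i}\Big)^{l}\Big/Z_L(l)\Big].$$
For unions of models, $\X^\lambda$ is a union of finite quotients of vector spaces, and the equivariant form of the formula is Molien's. Here $(l)$ runs through a finite set of conjugacy classes of elements of finite order in $L$, independent of $\X$. Both $\D$ and the tangent bundle of $\X^\lambda$ are associated with representations of $L$. So the integrand is a formal series of classes on $BZ_L(l)$ which depends only on $\lambda$, $D$ and $l$.

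Decompose the permutation underlying $l$ into cycles. Along a cycle starting at the index $i$, an $l$-fixed tuple of frames is determined by its first entry. This entry must be fixed by the product $l'\in L_{\tau_i}$ of the components of $l$ around the cycle. The locus of such frames is the disjoint union of the spaces $\Fr_{(G',\ell')}$, where $G'=\langle G_i,l'\rangle$ and $\ell'$ induces $\ell_i$. The identity component of $Z_L(l)$ is the product, over the cycles, of the centralizers of the groups $G'$.

Pass to this identity component and apply the K\"unneth formula. The integral becomes a universal sum of products of at most $n$ characteristic numbers. Every factor has degree at least $-3$ in $\epsilon$, so finitely many products contribute to each Laurent coefficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
Uniqueness is Lemma \ref{independent}. Fix a coefficient of $\log\Z$. By Proposition \ref{polynomial} it has the form $\Psi(\mathbf c(\X))$. Here $\mathsf P\subset\bigoplus_\tau H^*(BL_\tau)$ is a finite-dimensional subspace, $\mathbf c(\X)\in\mathsf P^\vee$ is the functional given by the characteristic numbers, and $\Psi$ is a polynomial on $\mathsf P^\vee$.

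As $\X$ runs through unions of models with all the allowed actions, the vectors $\mathbf c(\X)$ form a submonoid of $\mathsf P^\vee$. The allowed cocharacters are Zariski dense in the Lie algebra of each $T_\sigma$, so this monoid spans $\mathsf P^\vee$ by Lemma \ref{independent}. Since $\Z$ is multiplicative under disjoint unions, $\Psi$ is additive on the monoid. By Lemma \ref{additive} it is linear, hence given by an element $(P_\tau)_\tau$ of $\mathsf P$.

Evaluating at $\Y$ gives the formula for $\Y$. Evaluating at $\V_\sigma$ for all allowed cocharacters gives the $T_\sigma$-equivariant formula.
\end{proof}

\section{Computation of the invariants in the local case}\label{s5}

Let $G\subset\mathbf G$ be a finite subgroup acting faithfully on $V$, and let $T$ be a maximal torus of its centralizer. Let $s_1,s_2,s_3$ be the weights of $T$ on $V$, and put
$$\kappa\coloneqq s_1+s_2+s_3,\qquad\gamma\coloneqq\int_Vc_3(T_V\otimes\omega_V)=-\frac{(s_1+s_2)(s_1+s_3)(s_2+s_3)}{s_1s_2s_3}.$$

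\subsection{The Quot scheme as a zero locus}
Let $\widetilde S$ be the non-commutative Quot scheme. It parametrizes vector spaces $R$ of a fixed dimension, with three endomorphisms $\phi_1,\phi_2,\phi_3$ and a map $W\to R$ whose image generates $R$. It is smooth, and it is projective over an affine variety contracted by the scalars of $GL(V)$. By \cite[Theorem 2.6]{BR}, the Quot scheme of $W\otimes\oo_V$ is the critical scheme of
$$f=\tr(\phi_1[\phi_2,\phi_3])\colon\widetilde S\to\Lambda^3V.$$
The Quot scheme $M$ of $[V/G]$ is its $G$-fixed subscheme. So $M$ is cut out in the smooth scheme $S=\widetilde S^G$ by the section $df$ of the bundle
$$\mathsf O\coloneqq(\Omega_{\widetilde S}|_S\otimes\Lambda^3V)^G.$$

\begin{lem}\label{euler}
The class $[M]^{\vir}$ is the localized Euler class of this section.
\end{lem}
\begin{proof}
Write $R$ also for the tautological bundle. Serre duality and the Koszul resolution of $\qq$ give
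$$T^{\vir}=\Hom_G(W,R)-\Hom_G(R,W\otimes\Lambda^3V)-\sum_{j=0}^3(-1)^j\Hom_G(R,R\otimes\Lambda^jV).$$
Since $T_{\widetilde S}=\Hom(W,R)+\Hom(R,R\otimes V)-\Hom(R,R)$, this equals $T_S-\mathsf O$. Now apply Proposition \ref{siebert}.
\end{proof}

\subsection{Gorenstein case}
Suppose that $G$ acts on $V$ through $SL(V)$. An \emph{axis} is a line $\LL\subset V$ whose pointwise stabilizer $G_\LL$ is nontrivial. It is preserved by $T$, which acts on it with some weight $s_\LL$. Outside the origin and the axes, $G$ acts freely.

The Behrend function is \'etale local, so by Lemmas \ref{etale} and \ref{charts} the series $z_y$ depends only on the type of $(y,G_y)$. For a trivial stabilizer it equals $\mm$, by \cite[Theorem A]{BR}. For $0\neq y\in\LL$ put $\sfa_\LL=z_y\mm^{-1/|G_\LL|}$, and define $\sfb$ by
\begin{equation}\label{defb}
z_0=\sfb\cdot\mm^{1/|G|}\prod_\LL\sfa_\LL^{|G_\LL|/|G|}.
\end{equation}
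If $V^G\neq0$, translation along $V^G$ shows that $\sfb=1$.

\begin{theor}\label{vertex}
For every finite $G\subset SL(V)$ and every representation $W$ of $G$,
$$\Z([V/G],W\otimes\oo)=\sfb\cdot\mm^{\gamma/|G|}\prod_\LL\sfa_\LL^{\frac{|G_\LL|}{|G|}\cdot\frac{s_\LL-\kappa}{s_\LL}}.$$
In particular, the series is independent of the weights of $T$ on $W$.
\end{theor}
\begin{proof}
In this case $\mathsf O=\Omega_S\otimes\CC_\kappa$, and the section is $d(f|_S)$. By Lemma \ref{euler} and Proposition \ref{behrend}, the series equals $I(\varphi)$, where
$$\varphi=\sum_\alpha\bq^\alpha\,h_*\nu_{\Quot^\alpha}$$
is a constructible function on $\bigsqcup_n\Sym^n(V/G)$.

Addition of cycles is a finite morphism. It makes the invariant constructible functions on this space into a ring, with product
$$(\varphi_1*\varphi_2)(c)=\sum_{c=c_1+c_2}\varphi_1(c_1)\varphi_2(c_2).$$
By Section \ref{csm}, $I$ is a ring homomorphism.

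Let $y_1,\dots,y_k$ be distinct points. Apply Lemma \ref{etale} to the map from $k$ disjoint copies of $[V/G]$ to $[V/G]$. It shows that, near a quotient supported at these points, the Quot scheme is \'etale locally a product of $k$ Quot schemes. The Behrend function is multiplicative \cite{Beh}. Hence $\varphi(\sum m_iy_i)$ is the product over $i$ of the parts of $z_{y_i}$ with $e|\alpha|=m_i$.

In other words, $\varphi$ is the convolution product over all $y$ of the functions $z_y$, each supported on the multiples of $y$. At any given cycle only finitely many factors matter. Its convolution logarithm is therefore supported on the small diagonals, where it is given by $y\mapsto\log z_y$. So
$$\log\Z=I_{V/G}(y\mapsto\log z_y)=\frac1{|G|}\,I_V(v\mapsto|G_v|\log z_v).$$
The second equality is invariance under the push-forward along $V\to V/G$. By (\ref{defb}), the last function is
$$\log\mm\cdot\mathbf 1_V+\sum_\LL|G_\LL|\log\sfa_\LL\cdot\mathbf 1_\LL+|G|\log\sfb\cdot\mathbf 1_0.$$
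Formula (\ref{linear}) gives $I(\mathbf 1_V)=\gamma$, $I(\mathbf 1_\LL)=(s_\LL-\kappa)/s_\LL$ and $I(\mathbf 1_0)=1$.
\end{proof}

\subsection{Groups preserving a $2$-form}
Suppose now that $G$ acts on $V$ by matrices $\operatorname{diag}(\zeta,\zeta^{-1},\eta)$. Choose $T$ to contain the diagonal torus of $GL(V)$.

\begin{lem}\label{divisible}
The coefficients of $\Z([V/G],W\otimes\oo)$ have no pole along $s_1+s_2=0$, and the series restricts to $1$ there.
\end{lem}
\begin{proof}
Assume $R\neq0$. Adding scalars to $\phi_3$ defines a vector field on $\widetilde S$. It vanishes nowhere, since it changes $\tr\phi_3$, and it annihilates $f$. Contraction with it is an equivariant surjection from $\Omega_{\widetilde S}\otimes\Lambda^3V$ to the trivial line bundle of weight $s_1+s_2$.

The group $G$ acts trivially on the fibre of this line bundle. Taking invariants, we get a surjection from $\mathsf O$ to it, whose kernel $\mathsf O'$ contains $df$. By Lemma \ref{euler}, $[M]^{\vir}$ is $s_1+s_2$ times the localized Euler class of $df$ as a section of $\mathsf O'$.

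Push the latter class forward to $\Sym^n(V/G)$. This is a finite quotient of $V^n$, so its equivariant homology is generated by the fundamental class. The integral of the fundamental class is a constant times $(s_1s_2s_3)^{-n}$. So no denominator cancels the factor $s_1+s_2$.
\end{proof}

\section{Computation of the invariants in the projective case}\label{s6}

\subsection{The product formula}

\begin{assumption}\label{admissible}
Every stabilizer $G_y\subset GL(T_y\Y)$ satisfies one of the following conditions.
\begin{enumerate}[(a)]
\item It lies in $SL(T_y\Y)$.
\item It is abelian, contains no reflection and preserves a nonzero $2$-form.
\end{enumerate}
\end{assumption}

Both conditions pass to subgroups. In case (b) the group is diagonal and preserves some $dx_i\wedge dx_j$, so it consists of matrices $\operatorname{diag}(\zeta,\zeta^{-1},\eta)$ in suitable coordinates. Such an element has a nonzero fixed vector exactly when $\eta=1$. Hence a subgroup $H$ lies in $SL_3$ if and only if $V^H\neq0$.

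Under the assumption, the orbifold locus consists of curves $C$ and points. The general stabilizer $G_C$ lies in $SL_2$, so $\sfa_C$ is defined. Let $\widetilde C$ be the component of the stack of pairs $(y,H)$ which contains $(y,G_y)$ for general $y\in C$. Let $N_C$ be the normal bundle of $\widetilde C\to\Y$, and put
$$d_C\coloneqq|G_C|\int_{\widetilde C}c_1(N_C).$$
For each of the finitely many points $p$ of kind (a) with $(T_p\Y)^{G_p}=0$, let $\sfb_p$ be defined by (\ref{defb}).

\begin{theor}\label{general}
Let $\Y$ be a connected projective orbifold satisfying Assumption \ref{admissible}, and let $F$ be a locally free sheaf on it. Then
$$\Z(\Y,F)=\mm^{\int_\Y c_3(T_\Y\otimes\omega_\Y)}\prod_C\sfa_C^{-d_C}\prod_p\sfb_p.$$
\end{theor}
\begin{proof}
The logarithm of the right-hand side makes sense, with equivariant integrals, for every $\X\in\mathcal C$. Call it $\Phi(\X)$. We first write it in terms of characteristic numbers.

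For the trivial type put $P'_\tau=c_3(T\otimes\omega)\log\mm$. For $d_\tau=1$ put $P'_\tau=-a_\tau c_1(N)$, where $N$ is associated with $V/V^G$. For $d_\tau=0$ put $P'_\tau=b_\tau$. The series $a_\tau$ and $b_\tau$ are defined by induction on $|G|$ through
$$\sum_{1\neq H\subset G}a_{\tau|H}=|G|\log\sfa_\tau,\qquad\sum_{H\subset G,\ V^H=0}b_{\tau|H}=|G|\log\sfb_\tau.$$
Here $\tau|H$ is the induced type, $\sfa_\tau$ and $\sfb_\tau$ are the series of the model, and we set $\sfb_\tau=1$ if $\tau$ is not Gorenstein. In the latter case $b_\tau=0$.

The stack of pairs $(x,H)$ with one-dimensional fixed space is a finite \'etale cover of $\bigsqcup\widetilde C$. Its fibre is the set of nontrivial subgroups of $G_C$. The pairs with zero fixed space are isolated. So the definitions give
$$\Phi(\X)=\sum_\tau\int_{\X^\tau}P'_\tau\qquad\text{for all }\X\in\mathcal C.$$

Let $P_\tau$ be as in Theorem \ref{universal}. For a Gorenstein type $\sigma$, Theorem \ref{vertex} says that $\log\Z(\V_\sigma)=\Phi(\V_\sigma)$. By Lemma \ref{independent}, $P_\tau=P'_\tau$ for all Gorenstein $\tau$.

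Now let $\sigma=(G,\ell)$ be a type which is not Gorenstein. It is of kind (b), and
$$\log\Z(\V_\sigma)-\Phi(\V_\sigma)=\frac1{|G|}\sum_{H\subset G,\ V^H=0}P_{\sigma|H}\big|_{BT_\sigma}.$$
The first term on the left vanishes along $s_1+s_2=0$, by Lemma \ref{divisible}. So does the second, which is a combination of $\gamma$ and $(s_1+s_2)/s_3$. The right-hand side has polynomial coefficients, so their constant terms vanish. By induction on $|G|$, the component of $P_\sigma$ in cohomological degree zero vanishes. As $\Y^\sigma$ has dimension zero, $\int_{\Y^\sigma}P_\sigma=0=\int_{\Y^\sigma}P'_\sigma$.

Theorem \ref{universal} now gives $\log\Z(\Y,F)=\Phi(\Y)$.
\end{proof}

\subsection{Gorenstein and terminal orbifolds}

\begin{cor}\label{corgor}
If $\Y$ is Gorenstein, then
$$\Z(\Y,F)=\Z^\chi(\Y,F)\cdot\mm^{-\int_\Y c_1(T_\Y)c_2(T_\Y)}\prod_C\sfa_C^{\,K_Y\cdot C}.$$
\end{cor}
\begin{proof}
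Repeat the convolution argument of Theorem \ref{vertex} with the Euler characteristic in place of $I$. It gives $\log\Z^\chi=\int_Y\log z_y\,d\chi$. Insert (\ref{defb}) at every point. Then use the orbifold Gauss--Bonnet formula $\int_\X c_{\mathrm{top}}(T_\X)=\int_X|G_x|^{-1}d\chi$ on $\Y$ and on each $\widetilde C$. We obtain
$$\Z^\chi(\Y,F)=\mm^{\int_\Y c_3(T_\Y)}\prod_C\sfa_C^{|G_C|\int_{\widetilde C}c_1(T_{\widetilde C})}\prod_p\sfb_p.$$
Divide the formula of Theorem \ref{general} by this one. We have $c_3(T_\Y\otimes\omega_\Y)=c_3-c_1c_2$ and $c_1(N_C)+c_1(T_{\widetilde C})=c_1(T_\Y)$. Since $\widetilde C\to C$ has degree $1/|G_C|$, the claim follows.
\end{proof}

\begin{cor}\label{corterm}
Let $\Y$ have finitely many orbifold points. If $Y$ is terminal, then (\ref{mnop}) holds for all $F$. If $Y$ is not terminal, then (\ref{mnop}) fails for $F=\oo_\Y$.
\end{cor}
\begin{proof}
The terminal quotient singularities of dimension $3$ are exactly the cyclic ones of type $\frac1m(1,-1,a)$ with $\gcd(a,m)=1$, see \cite{MS,Rei}. They are of kind (b) and are not Gorenstein. So both products in Theorem \ref{general} are empty.

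Conversely, let $p$ be a point which is not terminal. Put $G=G_p$ and $V=T_p\Y$, so that $G$ acts freely on $V\setminus0$. Suppose that $G$ preserves a nonzero $2$-form. Then it acts faithfully on the kernel line of the form, so it is cyclic of type $\frac1m(1,-1,a)$ with $\gcd(a,m)=1$. This is a contradiction, and hence $(\Lambda^2V)^G=0$.

Let $\alpha$ be the class of the structure sheaf $\oo_p$ of the residual gerbe, so that $|\alpha|=1/|G|$. For $1\neq g\in G$, the trace of $g$ on the derived fibre of a zero-dimensional sheaf $Q$ at $p$ is $\det(1-g|_{V^\vee})\tr(g|_{Q_p})$. It is constant in flat families, and it is nonzero for $\oo_p$. So every sheaf of class $\alpha$ has $p$ in its support. Because $|\alpha|=1/|G|$, the only quotient of $\oo_\Y$ of class $\alpha$ is $\oo_p$.

The tangent space at this quotient is $V^G=0$. The formula in Lemma \ref{euler} gives $\vd=-\dim(\Lambda^2V)^G=0$. Therefore $\bq^\alpha$ has coefficient $1$ in $\Z(\Y,\oo_\Y)$, and it is not a power of $q$.
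\end{proof}

\begin{rem}
Let $Y$ be terminal, with singular points of indices $m_p$. The Riemann--Roch formula of \cite[Corollary 10.3]{Rei} reads $\int_\Y c_1c_2=24\chi(\oo_Y)-\sum_p(m_p-1/m_p)$. So the exponent in (\ref{mnop}) is the integer
$$\chi(Y)-24\chi(\oo_Y)+\sum_p(m_p-1).$$
For example, the degree zero Donaldson--Thomas series of the stack $\mathbb P(1,1,1,2)$ is $\M(-q)^{-19}$.
\end{rem}

\appendix
\section{}

\begin{lem}\label{charts}
Let $x$ be a point of a labelled orbifold $\X$, and let $(x,G_x)$ have type $\tau$. Then there is a correspondence from $\X$ to $\V_\tau$ over a point, with a point of $\U$ lying over $x$ and over the origin.
\end{lem}
\begin{proof}
\'Etale locally on $X$ we have $\X=[A/G]$, where $A$ is smooth and affine and $G=G_x$ fixes a point $x\in A$. Averaging gives an equivariant map $A\to V$ which is \'etale at $x$ and sends $x$ to $0$. It also gives an equivariant map $W\otimes\oo_A\to F$ which is invertible at $x$. After shrinking $A$, the first map induces a strongly \'etale morphism by Luna's fundamental lemma, and the second is an isomorphism.

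For every subgroup $H\subset G$, delete the components of $A^H$ which do not contain $x$. Each simple sheaf on the resulting stack deforms along some $A^H$ to a sheaf supported at $x$. So the two labellings agree.
\end{proof}

\begin{lem}\label{additive}
Let $\Psi$ be a polynomial on a finite-dimensional complex vector space. If $\Psi$ is additive on a submonoid which spans the space, then $\Psi$ is linear.
\end{lem}
\begin{proof}
The monoid contains all non-negative integral combinations of some basis, so it is Zariski dense. Hence $\Psi(x+y)=\Psi(x)+\Psi(y)$ holds identically, and an additive polynomial in characteristic zero is linear.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AMSS} P. Aluffi, L. Mihalcea, J. Sch\"urmann, C. Su, \emph{Shadows of characteristic cycles, Verma modules, and positivity of Chern--Schwartz--MacPherson classes of Schubert cells}, Duke Math. J. 172 (2023); arXiv:1709.08697.
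\bibitem{BR} S. Beentjes, A. Ricolfi, \emph{Virtual counts on Quot schemes and the higher rank local DT/PT correspondence}, Math. Res. Lett. 28 (2021).
\bibitem{Beh} K. Behrend, \emph{Donaldson--Thomas type invariants via microlocal geometry}, Ann. of Math. 170 (2009).
\bibitem{BF97} K. Behrend, B. Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997).
\bibitem{BF08} K. Behrend, B. Fantechi, \emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory 2 (2008).
\bibitem{BCY} J. Bryan, C. Cadman, B. Young, \emph{The orbifold topological vertex}, Adv. Math. 229 (2012).
\bibitem{CMOSY} S. Cappell, L. Maxim, T. Ohmoto, J. Sch\"urmann, S. Yokura, \emph{Characteristic classes of Hilbert schemes of points via symmetric products}, Geom. Topol. 17 (2013).
\bibitem{EG} D. Edidin, W. Graham, \emph{Riemann--Roch for equivariant Chow groups}, Duke Math. J. 102 (2000).
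\bibitem{FMR} N. Fasola, S. Monavari, A. Ricolfi, \emph{Higher rank K-theoretic Donaldson--Thomas theory of points}, Forum Math. Sigma 9 (2021).
\bibitem{GJ} A. Gholampour, Y. Jiang, \emph{Counting invariants for the ADE McKay quivers}, arXiv:0910.5551.
\bibitem{GT} A. Gholampour, H.-H. Tseng, \emph{On Donaldson--Thomas invariants of threefold stacks and gerbes}, arXiv:1001.0435.
\bibitem{Kaw} T. Kawasaki, \emph{The Riemann--Roch theorem for complex V-manifolds}, Osaka J. Math. 16 (1979).
\bibitem{KS} Y.-H. Kiem, M. Savvas, \emph{K-theoretic generalized Donaldson--Thomas invariants}, Int. Math. Res. Not. (2022).
\bibitem{KV} A. Kresch, A. Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004).
\bibitem{Kuh} N. Kuhn, \emph{The Atiyah class on algebraic stacks}, Forum Math. Sigma 12 (2024).
\bibitem{LP} M. Levine, R. Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. 176 (2009).
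\bibitem{Li} J. Li, \emph{Zero dimensional Donaldson--Thomas invariants of threefolds}, Geom. Topol. 10 (2006).
\bibitem{MNOP} D. Maulik, N. Nekrasov, A. Okounkov, R. Pandharipande, \emph{Gromov--Witten theory and Donaldson--Thomas theory, I and II}, Compos. Math. 142 (2006).
\bibitem{Miz} S. Mizyuk, \emph{Virtual invariants of Quot schemes of points on threefolds}, arXiv preprint (2025).
\bibitem{MS} D. Morrison, G. Stevens, \emph{Terminal quotient singularities in dimensions three and four}, Proc. Amer. Math. Soc. 90 (1984).
\bibitem{Moz} S. Mozgovoy, \emph{Motivic Donaldson--Thomas invariants and McKay correspondence}, arXiv:1107.6044.
\bibitem{Ohm} T. Ohmoto, \emph{Equivariant Chern classes of singular algebraic varieties with group actions}, Math. Proc. Cambridge Philos. Soc. 140 (2006).
\bibitem{Oko} A. Okounkov, \emph{Lectures on K-theoretic computations in enumerative geometry}, arXiv:1512.07363.
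\bibitem{OS} M. Olsson, J. Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra 31 (2003).
\bibitem{PT} R. Palais, C.-L. Terng, \emph{Natural bundles have finite order}, Topology 16 (1977).
\bibitem{Rei} M. Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46 (1987).
\bibitem{Ren} J. Rennemo, \emph{Universal polynomials for tautological integrals on Hilbert schemes}, Geom. Topol. 21 (2017).
\bibitem{Sie} B. Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, in Frobenius manifolds, Vieweg (2004).
\bibitem{Thi} F. Thimm, \emph{K-theoretic Donaldson--Thomas theory of $[\CC^2/\mu_r]\times\CC$ and factorization}, arXiv preprint (2024).
\bibitem{Toe} B. To\"en, \emph{Th\'eor\`emes de Riemann--Roch pour les champs de Deligne--Mumford}, K-Theory 18 (1999).
\bibitem{You} B. Young, with an appendix by J. Bryan, \emph{Generating functions for colored 3D Young diagrams and the Donaldson--Thomas invariants of orbifolds}, Duke Math. J. 152 (2010).
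\bibitem{Zh1} Z. Zhou, \emph{Relative orbifold Donaldson--Thomas theory and the degeneration formula}, Algebr. Geom. 5 (2018).
\bibitem{Zh2} Z. Zhou, \emph{Donaldson--Thomas theory of $[\CC^2/\mathbb Z_{n+1}]\times\mathbb P^1$}, Selecta Math. 24 (2018); arXiv:1510.00871.
\end{thebibliography}

\end{document}
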